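\documentclass[reqno,final]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[outer=2.2cm,inner=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\Fl}{\mathbb{F}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\qCh}{\mathrm{qCh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sets}{\mathsf{Set}}
\newcommand{\CHs}{\mathsf{CHaus}}
\newcommand{\Calg}{\mathsf{C^*alg}_1}
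\newcommand{\pCalg}{\mathsf{pC^*alg}_1}
\newcommand{\aCalg}{\mathsf{aC^*alg}_1}

\title{Sheaves as piecewise C*-algebras, and almost C*-algebras as a complete invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiomatics of C*-algebras; sheaf theory; piecewise C*-algebras; quasi-states}
\subjclass[2010]{Primary: 46L05. Secondary: 46L30, 18F20}

\begin{document}

\begin{abstract}
Flori and Fritz proposed to describe a unital C*-algebra by a sheaf $\CHs\to\Sets$, which records functional calculus, and a self-action, which records inner automorphisms. Their main theorem identifies piecewise C*-algebras with the sheaves satisfying an extra injectivity condition. We prove that every sheaf satisfies it, so that the two categories are equivalent.

We then settle their conjecture that the forgetful functor from C*-algebras to almost C*-algebras is full, which was known for morphisms out of W*-algebras. The functor is full on all isomorphisms. It is also full on morphisms out of every C*-algebra whose character space has dimension at most one, which includes all simple C*-algebras and all those of real rank zero or stable rank one. In dimension two the conjecture is false, even for separable algebras of type I. We determine all almost $*$-homomorphisms between arbitrary C*-algebras: the only ones that fail to be $*$-homomorphisms are accounted for by nonlinear quasi-states on the character space.
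\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two operations on the observables of a quantum system have a direct physical meaning. One can process the outcome of a measurement, and one can use an observable to generate a symmetry. In a C*-algebra, these are functional calculus and conjugation by unitaries. Neither requires one to add or multiply noncommuting observables. How much of the C*-algebra do they determine?

Flori and Fritz~\cite{FF} made this question precise. They encoded functional calculus as a sheaf on compact Hausdorff spaces, and compared these sheaves with the piecewise C*-algebras of van den Berg and Heunen~\cite{vdBH}. Adding conjugation led them to almost C*-algebras, and thereby to the functors
\[
\Calg\longrightarrow\aCalg\longrightarrow\pCalg\longrightarrow\Sh(\CHs).
\]
They asked whether the first and the last of these are equivalences, and conjectured that the first is fully faithful. We answer these questions.

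\subsection*{Summary and structure}

Section~\ref{secsheaf} removes the injectivity hypothesis from \cite[Theorem~4.5]{FF}. The result is that $\pCalg\to\Sh(\CHs)$ is an equivalence (Theorem~\ref{equivalence}), which solves \cite[Problem~4.8]{FF}. This requires making explicit a convention on limits in piecewise C*-algebras, which is already needed for the original theorem (Remark~\ref{convention}).

Section~\ref{secalmost} shows that an almost $*$-homomorphism is a $*$-homomorphism in every irreducible representation of dimension at least two. It follows that every isomorphism between the underlying almost C*-algebras of two C*-algebras is a $*$-isomorphism (Theorem~\ref{iso}). It also follows that all almost $*$-homomorphisms can be described in terms of the scalar-valued ones, which we call \emph{quasi-characters} (Theorem~\ref{envelope}).

Section~\ref{secqchar} proves that quasi-characters, although they need not be additive, always factor through the abelianization (Theorem~\ref{factor}). This turns fullness into a question about quasi-states on the character space.

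In Section~\ref{secdim}, we deduce fullness on morphisms out of $A$ whenever the character space of $A$ has dimension at most one (Theorem~\ref{full}). The W*-algebras of \cite[Theorem~5.4]{FF} fall under dimension at most zero. The bound is optimal, since the conjecture fails in dimension two (Theorem~\ref{notfull}). Theorem~\ref{spaces} gives the exact condition under which a character space forces fullness.

Section~\ref{secfurther} gives negative answers to three further questions of~\cite{FF}. They concern essential surjectivity of $\Calg\to\aCalg$, locally injective cones, and finite almost groups.

\subsection*{Relation to earlier work}

For algebras with many projections, linearity of piecewise maps is usually derived from theorems of Gleason or Dye type~\cite{BW,HR,Ham1}. This is also the route to \cite[Theorem~5.4]{FF}, the strongest earlier result on the conjecture that we know. For more general C*-algebras, there are related results with other hypotheses: Hamhalter~\cite{Ham2} assumes that the product $aba$ is preserved, while Fogang Takoutsing and Robert~\cite{FR} use Lie theory to recover certain prime algebras from their unitary groups. Our proof of Proposition~\ref{irreducible} starts by combining two computations from~\cite{FF}, and uses no Gleason-type theorem.

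Nonlinear quasi-states were discovered by Aarnes~\cite{Aa1,Aa2}. The idea of transferring one to a noncommutative algebra is due to Kirchberg, who used it in unpublished work to find a quasitrace that is not a $2$-quasitrace; see \cite[Section~2]{MR}. Our counterexamples to fullness are variants of this idea. Sections~\ref{secalmost} and~\ref{secqchar} show that it is the only source of counterexamples.

\subsection*{Notation and terminology}

C*-algebras, their C*-subalgebras and $*$-homomorphisms are unital, and ideals are closed and two-sided. Spaces $W,X,Y,Z$ are compact Hausdorff, maps between them are continuous, and $\dim$ is covering dimension. We write $\Tl$ for the unit circle, $D_r\subseteq\Cl$ for the closed disk of radius $r>0$, and $\bigcirc=D_1$. The normal and self-adjoint parts of $A$ are $\Cl(A)$ and $\Rl(A)$. The space of characters of $A$ is $\Ch(A)$, possibly empty. The map $A\to C(\Ch(A))$, $a\mapsto\hat a$, is surjective, and its kernel is the commutator ideal. Numbered references to~\cite{FF} follow the arXiv version.

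\section{Sheaves $\CHs\to\Sets$ as piecewise C*-algebras}
\label{secsheaf}

We recall the definitions from~\cite{FF}. Let $\{f_i:X\to Y_i\}$ be a cone and $F:\CHs\to\Sets$ a functor. A family $\beta_i\in F(Y_i)$ is \emph{compatible} if $gf_i=hf_j$ implies $F(g)\beta_i=F(h)\beta_j$. The \emph{sheaf condition} says that every compatible family comes from exactly one element of $F(X)$.

The cone is \emph{effective-monic} if all $\CHs(W,-)$ satisfy this condition; it suffices to test the one-point space $W=\mathbf 1$ \cite[Lemma~3.6]{FF}. It is \emph{directed} if each $Y_i$ carries a point-separating family of maps $g_i^j$ such that any two of the composites $g_i^jf_i$ factor through a common $f_k$. We call a directed effective-monic cone a \emph{cover}. A \emph{sheaf} is a functor satisfying the sheaf condition on all covers.

The following cones are covers:
\begin{enumerate}
\item[(C1)] The empty cone on $\mathbf 1$, and any cone consisting of a single injection. Hence a sheaf $F$ preserves injections, and $F(\mathbf 1)$ is a singleton.
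\item[(C2)] The cone of all maps $X\to\bigcirc$ \cite[Lemmas~3.8 and~3.23]{FF}.
\item[(C3)] The projections of a product of at least two disks onto pairs of coordinates. Here directedness is witnessed by the individual coordinates.
\end{enumerate}

\subsection*{Joint measurements are determined by their marginals}

\begin{theorem}
\label{separated}
For every sheaf $F$, the canonical map $F(\bigcirc\times\bigcirc)\to F(\bigcirc)\times F(\bigcirc)$ is injective.
\end{theorem}

\begin{proof}
Let $\alpha,\alpha'\in F(\bigcirc^2)$ have the same image $(a,b)$. Write $x,y,y'$ for the coordinates of $\bigcirc^3$, put $s=(y-y')/2$, and consider the four surjections $\bigcirc^3\to\bigcirc^2$ given by
\[
f_1=(x,y),\qquad f_2=(x,y'),\qquad f_3=(x,s),\qquad f_4=(y,y').
\]
Any two of the functions $x,y,y',s$ factor through a common $f_k$, so this cone is directed. A compatible family of points assigns well-defined values to these four functions, and compatibility between $f_3$ and $f_4$ forces $s=(y-y')/2$. So the cone is a cover.

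With $\iota(z)=(z,0)$ and $\Delta(z)=(z,z)$, we claim that
\[
\beta_1=\alpha,\qquad\beta_2=\alpha',\qquad\beta_3=F(\iota)a,\qquad\beta_4=F(\Delta)b
\]
is a compatible family. Suppose that $gf_i=hf_j$. If $i=j$, then $g=h$ by surjectivity. The other cases are as follows.
\begin{itemize}
\item For $(i,j)=(1,2)$, the maps $g$ and $h$ are the same function $k$ of the first coordinate. Both $F(g)\beta_1$ and $F(h)\beta_2$ equal $F(k)a$.
\item For $(1,3)$ and $(2,3)$, setting $y=y'$ gives $g(x,y)=h(x,0)$. Both sides equal $F(h\iota)a$.
\item For $(1,4)$ and $(2,4)$, setting $y=y'$ gives $g(x,y)=h(y,y)$. Both sides equal $F(h\Delta)b$.
\item For $(3,4)$, setting $y=y'$ shows that $g\iota$ and $h\Delta$ are the same constant map. The two sides agree because $F(\mathbf 1)$ is a singleton.
\end{itemize}
Hence there is $\gamma\in F(\bigcirc^3)$ with $F(f_i)\gamma=\beta_i$ for all $i$.

Now compare the images of $\gamma$ under the maps $m_0=(x,y,y',0)$ and $m_1=(x,y,y',s)$ to $\bigcirc^4$. Their projections onto any two of the first three coordinates agree. Projecting onto the first and fourth coordinates gives $\beta_3$ in both cases. The maps $(y,0)$ and $(y,s)$ factor through $f_4$ by maps that agree on the diagonal, so they have the same effect on $\gamma$ by the choice of $\beta_4$. The same applies to $(y',0)$ and $(y',s)$. Therefore $F(m_0)\gamma=F(m_1)\gamma$ by (C3).

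Finally, let $\rho:\Cl\to\bigcirc$ be a retraction and put $r(x,y,y',t)=(x,\rho(y'+2t))$. Then $rm_1=f_1$ and $rm_0=f_2$, so that
\[
\alpha=F(rm_1)\gamma=F(rm_0)\gamma=\alpha'.\qedhere
\]
\end{proof}

\subsection*{The equivalence}

A \emph{piecewise C*-algebra}~\cite{vdBH} is a set $P$ with a reflexive and symmetric commutation relation, sums and products of commuting pairs, scalar multiplication, an involution, a norm, and elements $0$ and $1$. Every pairwise commuting subset must lie in a \emph{commutative C*-subalgebra}, meaning a pairwise commuting subset which these data make into a C*-algebra. A \emph{piecewise $*$-homomorphism} preserves commutation and all the algebraic operations. As part of the definition, we require limits to be unambiguous:
\begin{enumerate}
\item[($*$)] A Cauchy sequence contained in two commutative C*-subalgebras has the same limit in both.
\end{enumerate}
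This holds for $P=\Cl(A)$. We write $X(P)$ for the set of piecewise $*$-homomorphisms $C(X)\to P$.

\begin{remark}
\label{convention}
Condition ($*$) is not listed in~\cite{FF}, but it is used there when $\bigcirc(P)$ is identified with the unit ball. It cannot be omitted. Let $P_0$ and $P_1$ consist of two copies of $C([0,1])$, glued along the constants and along the polynomials respectively, with two elements commuting if they lie in a common copy. The map $P_0\to P_1$ is not injective. Yet it induces bijections $X(P_0)\to X(P_1)$, because a C*-algebra consisting of polynomials contains only constants. So without ($*$), the functor $P\mapsto -(P)$ would not be fully faithful.
\end{remark}

\begin{theorem}
\label{equivalence}
The functor $\pCalg\to\Sh(\CHs)$, $P\mapsto-(P)$, is an equivalence of categories.
\end{theorem}

In \cite[Theorem~4.5]{FF}, the essential image is described by the injectivity property that we have just proved. We give a complete argument along the same lines, in order to verify ($*$) and to avoid the use of \cite[Proposition~3.42]{FF}.\footnote{The subfunctor generated by a section need not be a sheaf. For example, the subfunctor of $\CHs(\Tl,-)$ generated by the inclusion $\Tl\to\bigcirc$ does not contain $\id_\Tl$.}

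\begin{proof}
Suppose that $\beta\in X(P)$ maps a point-separating set of functions into a commutative C*-subalgebra $B$. By the Stone--Weierstrass theorem and ($*$), its whole range lies in $B$, and it is determined by its values on that set.

For a compatible family $\beta_i\in Y_i(P)$ on a cover, directedness shows that all elements $\beta_i(\varphi\circ g_i^j)$ commute pairwise. By the previous paragraph, the $\beta_i$ take values in a single $B\cong C(W)$. They glue because the cone is effective-monic, and the result is unique because the $f_i$ separate points. So $-(P)$ is a sheaf.

The first paragraph also identifies $D_r(P)$ with the ball of radius $r$, and $(D_r\times D_r)(P)$ with the commuting pairs in that ball. A natural transformation $-(P)\to-(P')$ therefore defines a map $P\to P'$. By naturality, this map preserves commutation and the operations. By (C2), it determines the transformation. Thus the functor is fully faithful.

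Now let $F$ be any sheaf. Using (C1), form the increasing union $P=\bigcup_rF(D_r)$. For $\alpha\in F(X)$ and $f\in C(X)$, write $\alpha(f)=F(f)\alpha\in P$, regarding $f$ as a map into a sufficiently large disk. Declare two elements to commute if they have the form $\alpha(f)$ and $\alpha(g)$ for a common $\alpha$. We claim:
\begin{enumerate}
\item[(J)] For pairwise commuting $a_i\in F(D_{r_i})$, there is a unique element of $F(\prod_iD_{r_i})$ with marginals $a_i$.
\end{enumerate}
For two elements, existence follows by retracting onto the given disks, and uniqueness is Theorem~\ref{separated}. For a larger family, these joint elements of pairs are compatible on the cover (C3). Indeed, a map that factors through two pairs of coordinates depends only on the coordinates they share. This proves (J).

By the uniqueness in (J), the formulas $\alpha(f)+\alpha(g)=\alpha(f+g)$ and $\alpha(f)\alpha(g)=\alpha(fg)$ give well-defined operations. The same goes for scalar multiples, adjoints and constants. Moreover, if $\sum r_n<\infty$, then summation is continuous on $\prod_nD_{r_n}$. So for functions with $\|f_n\|,\|f'_n\|\le r_n$, the uniqueness in (J) gives
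\begin{equation}
\label{series}
\alpha(f_n)=\alpha'(f_n')\ \text{ for all }n\quad\Longrightarrow\quad\alpha\Big(\sum f_n\Big)=\alpha'\Big(\sum f'_n\Big).
\end{equation}
We have $\alpha(f)=\alpha(g)$ if and only if $\alpha(f-g)=0$. The set $\{f:\alpha(f)=0\}$ is an algebraic ideal, and it is closed by~\eqref{series}. Hence $\alpha(C(X))$ is a commutative C*-algebra. The norm of $a=\alpha(f)$ in it does not depend on $\alpha$, since it can be computed in the C*-subalgebra $a(C(D_r))$ for any large $r$.

By (J), every pairwise commuting set lies in some $\alpha(C(X))$. To check ($*$), pass to a subsequence and write the limit as the sum of an absolutely convergent series. Lifting its terms to functions of the same norm and applying~\eqref{series} shows that the sum does not depend on the subalgebra. Thus $P\in\pCalg$.

We have obtained a natural transformation $F(X)\to X(P)$. It is bijective for $X=\bigcirc$, because any $a\in F(D_r)$ of norm at most $1$ equals $a(\rho)\in F(\bigcirc)$. By (C2), it is injective for all $X$. Given $\beta\in X(P)$, this injectivity shows that the elements $\beta(f)\in F(\bigcirc)$, for $f:X\to\bigcirc$, form a compatible family. Gluing them gives a preimage of $\beta$. Hence $F\cong-(P)$.
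\end{proof}

\section{Almost $*$-homomorphisms as $*$-homomorphisms}
\label{secalmost}

An \emph{almost C*-algebra}~\cite{FF} is a piecewise C*-algebra together with a piecewise automorphism $\mathfrak a(u)$ for every unitary $u$. Unitaries $u$ and $v$ are required to commute exactly when $\mathfrak a(u)(v)=v$, and in that case $\mathfrak a(uv)=\mathfrak a(u)\mathfrak a(v)$. Morphisms must respect this self-action.

For a C*-algebra, $\mathfrak a(u)$ is conjugation. So an \emph{almost $*$-homomorphism} between C*-algebras is a map $\zeta:\Cl(A)\to\Cl(B)$ which is a $*$-homomorphism on every commutative C*-subalgebra and satisfies
\begin{equation}
\label{conj}
\zeta(u^*au)=\zeta(u)^*\zeta(a)\zeta(u)
\end{equation}
for unitary $u$. In particular, $\zeta$ preserves functional calculus and $\|\zeta(a)\|\le\|a\|$. Continuity is not assumed. We say that $\zeta$ \emph{extends} if it is the restriction of a $*$-homomorphism $A\to B$.

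\begin{lemma}
\label{additive}
If an almost $*$-homomorphism is additive on $\Rl(A)$, then it extends.
\end{lemma}

\begin{proof}
Its restriction to $\Rl(A)$ has a bounded complex-linear extension. This agrees with $\zeta$ on normal elements, whose real and imaginary parts commute. It preserves squares of self-adjoint elements, and hence anticommutators. Differentiating~\eqref{conj} along $u=e^{itb}$ shows that it preserves commutators. So it is multiplicative.
\end{proof}

\begin{proposition}
\label{irreducible}
Let $\zeta$ be an almost $*$-homomorphism from $A$ to $\mathcal B(H)$ whose range acts irreducibly. If $\dim H\ge2$, then $\zeta$ extends.
\end{proposition}

\begin{proof}
For $a,b\in\Rl(A)$, put $d(a,b)=\zeta(a+b)-\zeta(a)-\zeta(b)$. We first show that this is a scalar, combining the cocycle computation of \cite[Section~5]{FF} with the argument of \cite[Proposition~4.7]{FF}. By~\eqref{conj}, the unitaries $\zeta(uv)$ and $\zeta(u)\zeta(v)$ conjugate the range of $\zeta$ in the same way, so they differ by a scalar factor. The unitary $w_t=e^{it(a+b)}e^{-ita}e^{-itb}$ satisfies $\|w_t-1\|=O(t^2)$. Hence there are $c_t\in\Tl$ with
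\[
1+O(t^2)=\zeta(w_t)=c_t\big(1+it\,d(a,b)+O(t^2)\big).
\]
Thus $d(a,b)=\lim_{t\to0}(\bar c_t-1)/(it)$ is a scalar.

Consequently, $\zeta$ induces a contractive linear map $\Rl(A)\to\Rl(\mathcal B(H))/\Rl1$. Write $\equiv$ for equality modulo scalars, and put $x=\zeta(a)$ and $y=\zeta(b)$. Since $ab+ba=(a+b)^2-a^2-b^2$ and $\zeta$ preserves squares,
\begin{equation}
\label{jordan}
\zeta(ab+ba)\equiv xy+yx+2d(a,b)(x+y).
\end{equation}
We prove $d(a,b)=0$ in four cases, which are exhaustive up to exchanging $a$ and $b$.

\emph{Case 1: $x$ and $y$ are linearly independent modulo scalars.} Adding~\eqref{jordan} for $(a,b)$ and for $(a,-b)$ gives $d(a,b)(x+y)+d(a,-b)(x-y)\equiv0$. So $d(a,b)=0$.

\emph{Case 2: $y$ is a scalar and $x$ is not.} Subtracting a scalar from $b$, we may assume $y=0$. Let $k=f(b)$, where $f$ is real-valued and vanishes near $0$. Choose $g$ with $g(0)=1$ and $gf=0$. Then $g(b)$ commutes with $kak$, their product is zero, and $\zeta(g(b))=1$. Hence $\zeta(kak)=0$. Also $\zeta(e^{itk})=1$, so $\zeta(e^{-itk}ae^{itk})$ is constant in $t$. Differentiating twice modulo scalars gives
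\[
\zeta(k^2a+ak^2)\equiv2\zeta(kak)=0.
\]
Apply this with $k^2=(b-\eps)_+$ and with $k^2=(-b-\eps)_+$, subtract, and let $\eps\to0$. We get $\zeta(ab+ba)\equiv0$. Now~\eqref{jordan} reads $2d(a,b)x\equiv0$.

\emph{Case 3: $x$ is not a scalar and $y\equiv\lambda x$.} Then $b'=b-\lambda a$ has scalar image. By Case~2, $\zeta(ta+b')=tx+\zeta(b')$ for all $t\in\Rl$. Compare $t=\lambda$ with $t=\lambda+1$.

\emph{Case 4: $x$ and $y$ are scalars.} Since $\dim H\ge2$, there is $c\in\Rl(A)$ with nonscalar image. The earlier cases give
\[
\zeta(c)+\zeta(a+b)=\zeta(c+a+b)=\zeta(c+a)+\zeta(b)=\zeta(c)+\zeta(a)+\zeta(b).
\]

Lemma~\ref{additive} completes the proof.
\end{proof}

This is already enough to show that the almost C*-algebra is a complete invariant.

\begin{theorem}
\label{iso}
For arbitrary C*-algebras $A$ and $B$, every isomorphism of almost C*-algebras $\zeta:\Cl(A)\to\Cl(B)$ extends to a $*$-isomorphism $A\to B$.
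\end{theorem}

\begin{proof}
Let $K\subseteq B$ be the ideal of elements that vanish in every irreducible representation of dimension at least two. It is central, since a commutator with an element of $K$ vanishes in every irreducible representation.

For $a,b\in\Rl(A)$, Proposition~\ref{irreducible} gives $d=\zeta(a+b)-\zeta(a)-\zeta(b)\in K$. As $\zeta^{-1}$ preserves commutation, the self-adjoint element $k=\zeta^{-1}(d)$ is central in $A$. The elements $\zeta(ka)=d\zeta(a)$ and $\zeta(kb)=d\zeta(b)$ lie in $K$, so they commute. Hence $ka$ and $kb$ commute, and
\[
d^2=\zeta(ka+kb)-\zeta(ka)-\zeta(kb)=0.
\]
Thus $d=0$, and $\zeta$ extends by Lemma~\ref{additive}. The same applies to $\zeta^{-1}$.
\end{proof}

For general morphisms, we have to deal with the one-dimensional representations.

\begin{definition}
A \emph{quasi-character} of $A$ is an almost $*$-homomorphism $q:\Cl(A)\to\Cl$.
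\end{definition}

So $q$ is a character on every commutative C*-subalgebra, and is invariant under unitary conjugation. Under pointwise convergence, the quasi-characters form a compact Hausdorff space $\qCh(A)$, containing $\Ch(A)$ as a closed subspace. Define
\[
A^\sharp=\{\,(a,f)\in A\oplus C(\qCh(A))\mid f|_{\Ch(A)}=\hat a\,\},
\]
and let $\eta:\Cl(A)\to\Cl(A^\sharp)$ be the almost $*$-homomorphism $\eta(a)=(a,\,q\mapsto q(a))$.

\begin{theorem}
\label{envelope}
Every almost $*$-homomorphism from $A$ to a C*-algebra $B$ equals $\phi\circ\eta$ for a unique $*$-homomorphism $\phi:A^\sharp\to B$. In particular, $\Calg\to\aCalg$ is full on morphisms out of $A$ if and only if $\qCh(A)=\Ch(A)$.
\end{theorem}

\begin{proof}
Let $E\subseteq A^\sharp$ be the C*-subalgebra generated by the range of $\eta$. It projects onto $A$, and by Stone--Weierstrass also onto $C(\qCh(A))$. Its commutator ideal is therefore $J\oplus0$, where $J$ is the commutator ideal of $A$. This is the entire kernel of $A^\sharp\to C(\qCh(A))$, so $E=A^\sharp$. Uniqueness follows.

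Given $\zeta$, we may assume that its range generates $B$. For each irreducible representation $\pi$ of $B$, the map $\pi\zeta$ either extends or is a quasi-character, by Proposition~\ref{irreducible}. In both cases $\pi\zeta=\phi_\pi\eta$ for a representation $\phi_\pi$ of $A^\sharp$, which factors through one of the two coordinates. Take a faithful direct sum of such $\pi$. The corresponding sum of the $\phi_\pi$ maps the generators of $A^\sharp$ into the image of $B$, and so defines $\phi$.

If $\qCh(A)=\Ch(A)$, then the projection $A^\sharp\to A$ is an isomorphism and every $\zeta$ extends. For the converse, take $B=\Cl$.
\end{proof}

\section{Quasi-characters as quasi-states on the character space}
\label{secqchar}

Fix a quasi-character $q$ of $A$, and call $a\in A$ \emph{null} if $a\ge0$ and $q(a)=0$. A sum of orthogonal null elements is null, since they commute. An arbitrary sum of null elements need not be, and our task is to find enough cases in which it is.

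We use the following theorem of Pedersen \cite[Theorem~5]{Ped}. Let $x=v|x|$ be the polar decomposition of $x\in A$ in $A^{**}$, and let $\delta$ exceed the distance from $x$ to the invertible elements of $A$. Then there is a unitary $u\in A$ with $uf(|x|)=vf(|x|)$ for all continuous $f$ vanishing on $[0,\delta]$.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item[(a)] If $x$ is a limit of invertible elements, then $q(x^*x)=q(xx^*)$.
\item[(b)] If $a\le b$, then $q(a)\le q(b)$. Hence $|q(a)-q(b)|\le\|a-b\|$ for all $a,b\in\Rl(A)$.
\item[(c)] If $c$ is null and $g\ge0$, then $gcg$ is null.
\item[(d)] If $c$ is null, $y^2=0$ and $cy=0$, then $c+y^*y$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that every product of positive elements is a limit of invertibles.

(a) By Pedersen's theorem, $(|x|-\delta)_+$ and $(|x^*|-\delta)_+$ are unitarily equivalent for every $\delta>0$. So $(q(|x|)-\delta)_+=(q(|x^*|)-\delta)_+$. Let $\delta\to0$ and take squares.

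(b) Let $s>q(b)$. Put $x=(b-s)_+^{1/2}(a-s)_+^{1/2}$ and $c=(a-s)_+^2$. Since $(b-s)_+\ge a-s$, we have $c\le x^*x$. Consider
\[
z_n=x(x^*x+1/n)^{-1/2}c^{1/2},\qquad\varphi_n(t)=t^{1/2}(t+1/n)^{-1/2}.
\]
The inequality $c\le x^*x$ gives $\|(1-\varphi_n(x^*x))c^{1/2}\|\le\|(1-\varphi_n(x^*x))|x|\|\to0$. Since $\|z_n-z_m\|=\|(\varphi_n-\varphi_m)(x^*x)c^{1/2}\|$, the $z_n$ converge to some $z$ with $z^*z=c$. This $z$ is a limit of invertibles.

Choose a real function $f$ with $f(q(b))=1$ that vanishes on $[s,\infty)$. Then $f(b)zz^*=0$, so these two self-adjoint elements commute and $q(zz^*)=0$. By (a), $q(c)=0$, which means $q(a)\le s$. The norm estimate follows from $a\le b+\|a-b\|$.

(c) By (a) and (b), $q(gcg)=q(c^{1/2}g^2c^{1/2})\le\|g\|^2q(c)=0$.

(d) The element $y+\eps$ is invertible for $\eps>0$, so $q(y^*y)=q(yy^*)$. As $y^*y$ and $yy^*$ are orthogonal, both are null. Hence the orthogonal sum $c+yy^*$ is null. Put $x=c^{1/2}+y$. Since $c^{1/2}y=0$, the element
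\[
x+\eps=(c^{1/2}+\eps)(1+y/\eps)
\]
is invertible. Furthermore, $x^*x=c+y^*y$ and $xx^*\le2(c+yy^*)$. Now apply (a) and (b).
\end{proof}

In particular, limits of null elements are null, and so is any positive element below a multiple of a null element.

\begin{lemma}
\label{ideal}
If $h$ is null, then so is every positive element of the ideal generated by $h$.
\end{lemma}

\begin{proof}
Fix $z\in A$ and $\eps>0$. Put
\[
w=(h-2\eps)_+^{1/2}z,\qquad g_0=(1-h/\eps)_+,\qquad y=wg_0.
\]
Let $g=\varphi(h)$, where $\varphi\ge0$ equals $1$ on $[0,\eps]$ and vanishes on $[2\eps,\infty)$. Then $gy=0$ and $yg=y$, so $y^2=0$.

We claim that $b=h+y^*y$ is null. With $\delta=q(b)$, the element $(\delta-b)_+$ is null. By Lemma~\ref{basic}(c), so is $c=g(\delta-b)_+g$. Since $cy=0$, Lemma~\ref{basic}(d) shows that $c+y^*y$ is null. But
\[
c+y^*y\ge g(\delta-h-y^*y)g+y^*y=g(\delta-h)g,
\]
and $q$ takes the value $\delta$ on the right-hand side because $q(h)=0$. So $\delta=0$, as claimed.

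Since $w=y+w(1-g_0)$ and $(1-g_0)^2\le h/\eps$, we have
\[
w^*w\le2y^*y+2\|w\|^2h/\eps.
\]
Thus $h+w^*w$ is below a multiple of $b$, and is null. Letting $\eps\to0$ shows that $h+z^*hz$ is null.

If $h'\ge h$ is null, then $h'+z^*hz\le h'+z^*h'z$ is null by the same result. By induction, all elements $h+\sum_iz_i^*hz_i$ are null. Finally, the finite sums $\sum_iz_i^*hz_i$ are dense in the positive part of the ideal.
\end{proof}

We can now drop the orthogonality assumption in Lemma~\ref{basic}(d).

\begin{lemma}
\label{nilpotent}
If $h$ is null and $x^2=0$, then $h+x^*x$ is null.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by $h$, and let $(e_\lambda)$ be an approximate unit of $I$. Write $x=v|x|$ and put $x_1=v|x|^{1/2}\in A$ and $x_2=|x|^{1/2}$. Then $x=x_1x_2$ and $x_2x_1=0$. Define the bounded nets
\[
y=x_1(1-e_\lambda)x_2,\qquad c=h+|x^*x-y^*y|,
\]
suppressing the index $\lambda$. We have $y^2=0$, $c\in I$ and $h+x^*x\le c+y^*y$. Since $xx_1=yx_1=0$ and $hx_1\in I$,
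\[
cy=hx_1(1-e_\lambda)x_2\longrightarrow0.
\]

Fix $\eps>0$, and put $p=\min(1,yy^*/\eps)$ and $y'=\psi(yy^*)y$, where $\psi(t)=(1-\eps/t)_+^{1/2}$ and $\psi(0)=0$. Then
\[
(y')^2=0,\qquad(1-p)y'=0,\qquad(y')^*y'=(y^*y-\eps)_+.
\]
The element $c'=(1-p)c(1-p)$ lies in $I$, so it is null by Lemma~\ref{ideal}. As $c'y'=0$, Lemma~\ref{basic}(d) shows that $c'+(y^*y-\eps)_+$ is null. Therefore
\[
q(h+x^*x)\le q(c+y^*y)\le\eps+\|c-c'\|\le\eps+2\|cp\|\le\eps+2\|cyy^*\|/\eps.
\]
Take the limit in $\lambda$, and then let $\eps\to0$.
\end{proof}

\begin{theorem}
\label{factor}
If $a,b\in\Rl(A)$ satisfy $\hat a=\hat b$, then $q(a)=q(b)$. In particular, a C*-algebra without characters has no quasi-characters.
\end{theorem}

\begin{proof}
The commutator ideal $J$ is generated by the elements of square zero. Indeed, characters annihilate these. Conversely, an irreducible representation that annihilates them vanishes on $f(k)Ag(k)$ whenever $k\in\Rl(A)$ and $fg=0$. This forces the image of each such $k$ to be a scalar.

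Let $h$ be null and let $I$ be the ideal that it generates. For $x_1,\dots,x_n$ of square zero, repeated use of Lemma~\ref{nilpotent} shows that $h+\sum_ix_i^*x_i$ is null. By Lemma~\ref{ideal}, so is every positive element of the ideal generated by $h,x_1,\dots,x_n$. These ideals form a directed family with dense union in $I+J$. Hence all positive elements of $I+J$ are null.

Apply this to $h=(a-q(a))_+$. Since $(b-q(a))_+\in h+J$, we obtain $q(b)\le q(a)$. The reverse inequality follows by symmetry. For the last claim, take $a=0$ and $b=1$.
\end{proof}

\begin{definition}
A \emph{simple quasi-state} on $X$ is a map $\mu:C(X,\Rl)\to\Rl$ such that $\mu(\varphi\circ f)=\varphi(\mu(f))$ for all continuous $\varphi:\Rl\to\Rl$. For $X=\Ch(A)$, we call $\mu$ \emph{admissible} if $\mu(\hat a+\hat b)=\mu(\hat a)+\mu(\hat b)$ whenever $a,b\in\Rl(A)$ commute.
\end{definition}

The first notion is that of Aarnes~\cite{Aa2}. A linear simple quasi-state preserves squares, and so is a point evaluation.

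\begin{corollary}
\label{criterion}
The quasi-characters of $A$ are exactly the maps $a\mapsto\mu(\operatorname{Re}\hat a)+i\mu(\operatorname{Im}\hat a)$, for admissible simple quasi-states $\mu$ on $\Ch(A)$. Hence $\Calg\to\aCalg$ is full on morphisms out of $A$ if and only if every such $\mu$ is linear.
\end{corollary}

\begin{proof}
By Theorem~\ref{factor}, a quasi-character defines an admissible $\mu$ via $\mu(\hat a)=q(a)$. Conversely, for admissible $\mu$ the formula is invariant under conjugation. On each commutative C*-subalgebra, it is linear and unital and preserves squares of self-adjoint elements, so it is a character there. The last claim follows from Theorem~\ref{envelope}.
\end{proof}

\section{Quasi-states as the obstruction to fullness}
\label{secdim}

Let $\mu$ be a simple quasi-state on $X$. If $f,g\ge0$ and $fg=0$, then both are functions of $f-g$, so that
\begin{equation}
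\label{orth}
\mu(f)\mu(g)=0,\qquad\mu(f+g)=\mu(f)+\mu(g).
\end{equation}
This implies monotonicity: if $f\le g$ and $\mu(g)<s$, then applying~\eqref{orth} to $(f-s)_+$ and $(s-g)_+$ gives $\mu(f)\le s$.

Any failure of additivity can be normalized. Suppose that $\kappa=\mu(f)+\mu(g)-\mu(f+g)\ne0$. Put $\lambda=3/\kappa$, $f_1=1+\lambda(f-\mu(f))$, $f_2=1+\lambda(g-\mu(g))$ and $f_3=-f_1-f_2$. Then
\begin{equation}
\label{triangle}
f_1+f_2+f_3=0,\qquad\mu(f_1)=\mu(f_2)=\mu(f_3)=1.
\end{equation}

We also need a fact that is familiar from the theory of topological measures.

\begin{lemma}
\label{continua}
One can choose, for every $f\in C(X,\Rl)$, a nonempty closed connected set $K_f\subseteq f^{-1}(\mu(f))$ such that any two of these sets intersect.
\end{lemma}

\begin{proof}
Call an open set \emph{heavy} if some $h\ge0$ vanishing outside it has $\mu(h)>0$. Call a closed set heavy if all its open neighbourhoods are. By~\eqref{orth}, two heavy open sets intersect, and a disjoint union of two open sets is heavy only if one of them is. By normality, both statements hold for closed sets as well.

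The fibre $f^{-1}(\mu(f))$ is heavy, as witnessed by the functions $(\eps-|f-\mu(f)|)_+$. By compactness, the intersection of a chain of heavy closed sets is heavy. Zorn's lemma gives a minimal heavy closed subset $K_f$ of the fibre. It is nonempty, and it is connected by minimality.
\end{proof}

\subsection*{Fullness up to dimension one}

\begin{theorem}
\label{full}
If $\Ch(A)$ is empty or has dimension at most one, then every almost $*$-homomorphism from $A$ to a C*-algebra extends. This applies whenever $A$ is simple, has real rank at most one, or has stable rank one.
\end{theorem}

\begin{proof}
By Corollary~\ref{criterion}, it suffices to show that a simple quasi-state $\mu$ on a space $X$ with $\dim X\le1$ is linear. This is known (see~\cite{Gr}), and we include a short proof.

Otherwise, take $f_j$ as in~\eqref{triangle}. The open sets $U_j=\{f_j<1/2\}$ cover $X$. Applying~\eqref{orth} with $(f_j-1/2)_+$ shows that $\mu$ annihilates every nonnegative function vanishing outside $U_j$. Since $\dim X\le1$, there is a partition of unity $p_1,p_2,p_3$ subordinate to the $U_j$ with $p_1p_2p_3=0$. Each of
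\[
u=\sum_j(p_j-1/2)_+,\qquad v=p_1p_2+p_2p_3+p_3p_1
\]
is a sum of pairwise orthogonal functions annihilated by $\mu$. So $\mu(u)=\mu(v)=0$. But $u+v$ has no zeros, so $u\ge\eps-v$ for some $\eps>0$. Monotonicity gives the contradiction $0\ge\eps$.

A simple C*-algebra has at most one character. Real rank and stable rank do not increase under quotients, and for $C(X)$ they are $\dim X$ and $\lfloor\dim X/2\rfloor+1$, respectively~\cite{BP,Ri}. This proves the last claim.
\end{proof}

So the conjecture becomes true for all C*-algebras after adjoining a single qubit.

\begin{corollary}
For arbitrary $A$ and $B$, the almost $*$-homomorphisms from $M_2(A)$ to $M_2(B)$ that fix the normal scalar matrices correspond bijectively to the $*$-homomorphisms $A\to B$.
\end{corollary}

\begin{proof}
The algebra $M_2(A)$ has no characters, so such a map extends. The extension is the identity on $M_2$, and hence equals $\id\otimes\phi$ for a unique $\phi:A\to B$.
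\end{proof}

\subsection*{What goes wrong in dimension two?}

Aarnes constructed a nonlinear simple quasi-state on the square~\cite{Aa1,Aa2}. To make it admissible, we need to restrict which functions lift to normal elements. We do so by a Fredholm index.

\begin{lemma}
\label{loop}
Let $X$ be a closed subset of $Y$, where $Y$ is a disk or a cube $[0,1]^S$, and let $\mu$ be a simple quasi-state on $X$. Suppose that $h=f+ig\in C(Y)$, with $f$ and $g$ real, satisfies $\mu((f+g)|_X)\ne\mu(f|_X)+\mu(g|_X)$. Then there are $z\in\Cl$ and $\delta>0$ such that every open neighbourhood $O$ of $X$ contains a loop $\gamma$ for which $|h\circ\gamma-z|\ge\delta$ and $h\circ\gamma$ has winding number $\pm1$ around $z$.
\end{lemma}

\begin{proof}
Define $f_1,f_2,f_3$ on $Y$ by the formulas leading to~\eqref{triangle}. Then $f_1+if_2=\lambda(h-z)$ for some $z\in\Cl$. Let $V_j$ be the component of $O\cap\{f_j>1/2\}$ containing the set $K_{f_j|_X}$ of Lemma~\ref{continua}. The $V_j$ intersect pairwise, and they are path-connected since $Y$ is locally path-connected. Choose a loop $\gamma$ consisting of three successive paths in $V_1$, $V_2$ and $V_3$.

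Under $(f_1,f_2)$, these paths land in the half-planes $\{s>1/2\}$, $\{t>1/2\}$ and $\{s+t<-1/2\}$. Their union stays at distance more than $1/4$ from the origin, so we can take $\delta=1/(4|\lambda|)$. Straight-line homotopies inside the half-planes deform the image loop into the triangle with vertices $(1,-2)$, $(1,1)$ and $(-2,1)$, which surrounds the origin once.
\end{proof}

Let $\Toe$ be the Toeplitz algebra and $\sigma:\Toe\to C(\Tl)$ the symbol map. By the Toeplitz index theorem, an element of $M_n(\Toe)$ with invertible symbol is Fredholm, and its index is minus the winding number of the determinant of the symbol. For a normal element, this index is zero.

\begin{theorem}
\label{notfull}
The functor $\Calg\to\aCalg$ is not full. Each of the following algebras has a quasi-character that is not a character:
\begin{enumerate}
\item[(a)] the full group C*-algebra $C^*(\Fl_2)$, whose character space is $\Tl^2$;
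\item[(b)] a separable C*-algebra of type I whose character space is a disk.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Embed $X=Y=[0,1]^2$ into $\Tl^2$ by exponentiating both coordinates. Let $\mu$ be a nonlinear simple quasi-state on $X$, and regard it as one on $\Tl^2$ by restricting functions. For a loop $\gamma=(\theta_1,\theta_2)$ in $X$, send the two generators of $\Fl_2$ to $\exp(iT_{\theta_j})$, where $T_{\theta_j}$ is the Toeplitz operator with symbol $\theta_j$. This defines $\pi_\gamma:C^*(\Fl_2)\to\Toe$ with $\sigma(\pi_\gamma(a))=\hat a\circ\gamma$.

If $a$ is normal, then $\hat a\circ\gamma$ has winding number zero around each point outside its range. By Lemma~\ref{loop}, $\mu$ is additive on the real and imaginary parts of $\hat a$. So $\mu$ is admissible, and Corollary~\ref{criterion} applies.

(b) Choose trigonometric polynomials $\gamma_j:\Tl\to\bigcirc$ that are uniformly dense among all loops in $\bigcirc$. Let $W_N$ be the unilateral weighted shift with weights $\min(k/N,1)$ for $k\ge1$. It is a contraction in $\Toe$ with the same symbol as the unilateral shift, and $\|[W_N^*,W_N]\|\le2/N$. For $\gamma_j(w)=\sum_kc_kw^k$, put
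\[
T_j=\sum_{k\ge0}c_kW_N^k+\sum_{k>0}c_{-k}(W_N^*)^k,
\]
with $N$ so large that $\|[T_j^*,T_j]\|<1/j$. This commutator is compact, and $\sigma(T_j)=\gamma_j$. Also $\|T_j\|\le1$, since $T_j$ is a compression of $\gamma_j(U)$ for a unitary dilation $U$ of $W_N$.

Let $A$ be generated by $1$ and $T=\bigoplus_jT_j$. As $[T^*,T]$ is compact, the commutator ideal of $A$ consists of compact operators, so $A$ is of type I. Evaluation at $T$ identifies $\Ch(A)$ with a closed subset of $\bigcirc$. This subset contains the range of every $\gamma_j$, so it is all of $\bigcirc$.

The $j$-th block of $a\in A$ has symbol $\hat a\circ\gamma_j$. For normal $a$, these loops therefore have no nonzero winding numbers. By density, the same holds for $\hat a\circ\gamma$ with any loop $\gamma$. As in (a), every simple quasi-state on $\bigcirc$ is admissible.
\end{proof}

\subsection*{Which character spaces force fullness?}

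\begin{theorem}
\label{spaces}
For a compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Calg\to\aCalg$ is full on morphisms out of every $A$ with $\Ch(A)\cong X$.
\item[(b)] Every simple quasi-state on $X$ is linear.
\end{enumerate}
For a finite CW complex, they hold if and only if $\dim X\le1$. On the other hand, there are compact metric spaces of every finite dimension for which they hold.
\end{theorem}

\begin{proof}
Corollary~\ref{criterion} shows that (b) implies (a). For the converse, we construct $A$ with $\Ch(A)\cong X$ such that all simple quasi-states are admissible. Embed $X$ in a cube $Y$ and put
\[
E=\Big\{(h,(T_\gamma))\in C(Y)\oplus\prod_{\gamma:\Tl\to Y}\Toe\ \Big|\ \sigma(T_\gamma)=h\circ\gamma\text{ for all }\gamma\Big\}.
\]
Restriction of $h$ defines a surjection $E\to C(X)$, with kernel $K$, say. Let $A\subseteq M_2(E)$ consist of the elements whose image in $M_2(C(X))$ is pointwise scalar. Then $A/M_2(K)\cong C(X)$. Every character vanishes on $M_2(K)$, so $\Ch(A)\cong X$.

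Let $a\in A$ be normal, with first component $N\in C(Y,M_2)$, and put $h=N_{11}$. On $X$ we have $N=h1$ and $h=\hat a$. Suppose that some $\mu$ is not additive on the real and imaginary parts of $\hat a$. Take $z$ and $\delta$ from Lemma~\ref{loop}, and a corresponding loop $\gamma$ in $O=\{\|N-h1\|<\delta\}$. Then $N\circ\gamma-z$ is homotopic through invertibles to $(h\circ\gamma-z)1$, so its determinant has winding number $\pm2$. But it is the symbol of the $\gamma$-component of $a-z$, which is normal. This contradiction shows that every $\mu$ is admissible.

For $\dim X\le1$, condition (b) was shown in the proof of Theorem~\ref{full}. A CW complex of higher dimension contains a square, so (b) fails by Aarnes' example.

Finally, Bing~\cite{Bi} constructed metric continua of every positive finite dimension that are hereditarily indecomposable, meaning that any two intersecting subcontinua are nested. In such a space, the sets $K_f$ of Lemma~\ref{continua} form a chain. They therefore have a common point $x$, and $\mu(f)=f(x)$ for all $f$.
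\end{proof}

What remains open is a question with no noncommutative content.

\begin{problem}
Is there a direct topological description of the spaces satisfying Theorem~\ref{spaces}(b)?
\end{problem}

\section{Matrices as sources of further counterexamples}
\label{secfurther}

\subsection*{Does every almost C*-algebra come from a C*-algebra?}

The following answers the remaining part of \cite[Problem~5.5]{FF}.

\begin{proposition}
The functor $\Calg\to\aCalg$ is not essentially surjective.
\end{proposition}

\begin{proof}
Let $L$ be the field of complex rational functions in a variable $t$, with the conjugate-linear involution fixing $t$. Put
\[
P=\{\,\lambda p+\lambda'(1-p)\mid\lambda,\lambda'\in\Cl,\ p\in M_2(L),\ p=p^*=p^2\,\}.
\]
Commuting idempotents of rank one in $M_2(L)$ are equal or complementary. So each pairwise commuting subset of $P$ lies in a copy of $\Cl^2$. With the norms of these copies, $P$ is a piecewise C*-algebra, and matrix conjugation is a self-action.

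If $P$ came from a C*-algebra, that algebra would be noncommutative with all commutative C*-subalgebras of dimension at most two. So it would be $M_2$. In $M_2$, given a self-adjoint unitary $s$, any two self-adjoint unitaries $s'$ with $\mathfrak a(s)(s')=-s'$ are conjugate by a unitary commuting with $s$. In $P$, consider
\[
s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s_w=\begin{pmatrix}0&w\\w^*&0\end{pmatrix}\quad\text{for }ww^*=1.
\]
Then $\mathfrak a(s)(s_w)=-s_w$. The unitaries in $P$ that commute with $s$ are constant diagonal matrices. None of them conjugates $s_1$ to $s_w$ for $w=(t+i)/(t-i)$.
\end{proof}

\subsection*{Does local injectivity guarantee commutativity?}

Conjecture~3.33 of~\cite{FF} states that every functor $-(A)$ satisfies the sheaf condition on every locally injective effective-monic cone. On a finite space, local injectivity means that each singleton is a fibre of some map in the cone.

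\begin{proposition}
There is a locally injective effective-monic cone of finite spaces on which $-(M_4)$ violates the sheaf condition.
\end{proposition}

\begin{proof}
We use the Mermin--Peres square~\cite{Me}. Let $X=\{\pm1\}^{3\times3}$, and call the rows and columns \emph{lines}. Assign the sign $-1$ to the last column and $+1$ to the other lines. Let $X_L$ be the set of $x\in X$ that \emph{satisfy} the line $L$, meaning that their product along $L$ is its sign. No point satisfies all six lines. However, there is a $3\times3$ array of self-adjoint unitaries $s_v\in M_4$ that commute along each line and have the prescribed products. They cannot all commute.

For lines $L$ and $M$, let $B_{L,M}\subseteq C(X)$ consist of the functions whose restriction to $X_L$ depends only on the coordinates in $M$. Our cone consists of the corresponding quotient maps of $X$. It is locally injective, since a point violating $L$ has its indicator function in $B_{L,M}$. A compatible family amounts to $*$-homomorphisms out of the $B_{L,M}$ that agree on intersections.

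To see that the cone is effective-monic, let $\chi_{L,M}$ be a compatible family of characters. Its values on the nine coordinates define $\xi\in X$, which violates some line $L_0$. The indicator of $X_L$ is a function of the coordinates in $L$, and belongs to $B_{L,M}$ for all $M$. So $\chi_{L,M}$ takes on it the same value as $\xi$ does. In particular, $\chi_{L_0,L_0}$ is evaluation at a single point $x\notin X_{L_0}$. By compatibility on the indicator of $x$, every $\chi_{L,M}$ with $x\notin X_L$ is evaluation at $x$. Taking $L=L_0$ and varying $M$ gives $x=\xi$. If $x\in X_L$, then $\chi_{L,M}$ is evaluation at a point of $X_L$ with the same $M$-coordinates as $x$, so it is again evaluation at $x$.

For $f\in B_{L,M}$, the restriction to $X_L\cap X_M$ is a function $f_M$ of the satisfying assignments on $M$. Put $\beta_{L,M}(f)=f_M((s_v)_{v\in M})$, which defines a $*$-homomorphism to $M_4$.

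To check compatibility, note that satisfying assignments on $M$ and $M'$ which agree on $M\cap M'$ extend to a point that also satisfies any two given lines $L$ and $L'$. Indeed, for $M\ne M'$ the other four lines meet the complement of $M\cup M'$ in distinct nonempty sets, so any two of their parity conditions can be met. The case $M=M'$ follows. So for $f\in B_{L,M}\cap B_{L',M'}$, the functions $f_M$ and $f_{M'}$ are the same function of the coordinates in $M\cap M'$.

Hence the $\beta_{L,M}$ are compatible. Their ranges together contain all the $s_v$, so they do not come from a $*$-homomorphism on $C(X)$.
\end{proof}

\subsection*{How about finite groups?}

An almost group homomorphism between groups is a map that preserves conjugation and is a homomorphism on each abelian subgroup. Problem~6.6 of~\cite{FF} asks whether the forgetful functor from finite groups to finite almost groups is an equivalence. It is not even full. On the quaternion group, send $\pm1$ to $0\in\mathbb Z/2$ and the other six elements to $1$. This map is invariant under conjugation, and it is a homomorphism on each of the three maximal abelian subgroups. Since $ij=k$, it is not a group homomorphism.

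\medskip

We have determined all morphisms in $\aCalg$ between objects that come from C*-algebras, but we have not characterized these objects.

\begin{problem}
Which additional axioms single out the almost C*-algebras that come from C*-algebras?
\end{problem}

\end{document}
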